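\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\minent}{minent}
\newcommand{\Am}{\mathrm{Am}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Subexp}{\mathrm{Subexp}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gcat}{\cat_{\sG}}
\newcommand{\amcat}{\cat_{\Am}}
\newcommand{\trcat}{\cat_{\Tr}}
\newcommand{\lscat}{\cat_{\mathrm{LS}}}
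\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sharp estimates for open covers of fibrations]
{Topological volumes of fibrations:\\ Sharp estimates for open covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the multiplicative estimate of L\"oh and Moraschini for
$\pi_1$-constrained open covers of fibrations: the fibre has to be
counted only once per local trivialisation. For fibres of amenable
category two, we prove an additive estimate that holds regardless of the
twisting. Both results are optimal. They yield new vanishing theorems
for simplicial volume and minimal volume entropy.
\end{abstract}

\maketitle

\section{Introduction}

For a class~$\sG$ of groups, the $\sG$-category~$\gcat(X)$ counts how
many open sets with $\pi_1$-images in~$\sG$ it takes to cover a
space~$X$. It is a relative of the Lusternik--Schnirelmann
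category~$\lscat(X)$. Important cases are the class~$\Tr$ of trivial
groups, the class~$\Am$ of amenable groups, and classes defined by growth
conditions. Throughout, classes of groups are non-empty and closed under
isomorphisms, subgroups, and quotients.

For a fibration~$p\colon E\to B$ with fibre~$F$, L\"oh and
Moraschini~\cite[Theorem~1.1]{LM} proved that
\begin{equation}\label{eq:LM}
  \gcat(E)\le \gcat(F)\cdot\lscat(B).
\end{equation}
This estimate does not see how much~$p$ is twisted. Our first result
separates the size of the base from the twisting. An \emph{atlas}~$\cA$
of~$p$ is a finite open cover of~$B$ with a fibre homotopy trivialisation
over each member, and $\triv(p)$ is the least size of an atlas. The
number~$\trcat(\cA)$ is the least size of a cover of~$B$ by
$\pi_1$-trivial pieces of the charts (Definition~\ref{def:atlas}).

\begin{thm}[$\sG$-category and trivialisations]\label{thm:main}
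Let $p\colon E\to B$ be a fibration with path-connected base and
fibre~$F$, where $B$ and~$F$ are normal spaces. Then every atlas~$\cA$
of~$p$ satisfies
\begin{equation}\label{eq:main}
  \gcat(E)\le \trcat(\cA)+|\cA|\cdot\bigl(\gcat(F)-1\bigr).
\end{equation}
If $B$ is a CW-complex or a manifold, then
\begin{equation}\label{eq:dim}
  \gcat(E)\le \dim(B)+1+\triv(p)\cdot\bigl(\gcat(F)-1\bigr).
\end{equation}
Moreover, without this last assumption,
\begin{equation}\label{eq:am}
  \amcat(E)\le \amcat(B)-1+\triv(p)\cdot\amcat(F).
\end{equation}
\end{thm}

A minimal categorical cover of~$B$ gives an atlas with
$\trcat(\cA)\le|\cA|=\lscat(B)$. So, for normal spaces,
\eqref{eq:LM} is a special case of~\eqref{eq:main}. There are bundles for
which \eqref{eq:dim} and~\eqref{eq:am} are equalities, while the error
in~\eqref{eq:LM} is arbitrarily large (Example~\ref{ex:equality}).

If $\amcat(F)=2$, then the bound in~\eqref{eq:LM} is~$2\cdot\lscat(B)$.
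Our second result removes the factor~$2$, without any hypothesis on the
twisting and without finiteness conditions.

\begin{thm}[fibres of amenable category two]\label{thm:two}
Let $F\to E\to B$ be a fibration of spaces that are homotopy equivalent
to connected CW-complexes. If $\amcat(F)\le2$, then
\[ \amcat(E)\le\trcat(B)+1\le\lscat(B)+1. \]
\end{thm}

The value two is the only one at which such an unconditional improvement
is possible:

\begin{thm}[the optimal estimate]\label{thm:optimal}
Let $n,b\ge1$. Among all fibrations $F\to E\to B$ of connected CW-type
with $\amcat(F)=n$ and $\lscat(B)=b$, we have
\[ \max\amcat(E)=
   \begin{cases} b+1 & \text{if $n=2$,}\\
                 n\cdot b & \text{if $n\ne2$.}\end{cases} \]
For $n\ge3$ and $b\ge2$, the maximum is attained by a smooth bundle of
closed manifolds over the torus~$T^{b-1}$.
\end{thm}

The closest subsequent work on~\eqref{eq:LM} is the combination theorem
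of Capovilla, Li, and L\"oh~\cite{CLL}. For group extensions, it combines
a multiplicative bound of the type~\eqref{eq:LM} with a bound that is
additive in the \emph{geometric dimension} of the kernel. In
Theorems~\ref{thm:main} and~\ref{thm:two}, this dimension may be
infinite. Capovilla, Casali, and Neofytidis~\cite{CCN} use bounds for
orbifold bundles to study the amenable category of geometric
$4$-manifolds. For the classical category, additive bounds are known when
the structure group preserves a cover of the fibre~\cite{ADS}. For
Urysohn width, the analogue of~\eqref{eq:LM} and its optimality are due
to Balitskiy and Berdnikov~\cite{BB}, by a metric construction.

\subsection*{Applications to topological volumes}

Let $p\colon M\to B$ be a bundle of oriented closed connected manifolds
with fibre~$N$. The criterion of L\"oh and
Moraschini~\cite[Corollary~1.2]{LM} for the vanishing of the simplicial
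volume~$\|M\|$ can be rewritten as
\[ \bigl(\amcat(N)-1\bigr)\cdot\bigl(\dim(B)+1\bigr)<\dim(N). \]
We always have $\triv(p)\le\dim(B)+1$, and we obtain two criteria in
which the dimension of the base does not occur.

\begin{cor}[simplicial volume and fibre bundles]\label{cor:sv}
In this situation, each of the following conditions implies
$\amcat(M)\le\dim(M)$ and $\|M\|=0$:
\begin{enumerate}
\item $(\amcat(N)-1)\cdot\triv(p)<\dim(N)$;
\item $\amcat(N)\le2\le\dim(N)$.
\end{enumerate}
\end{cor}

The first criterion has a counterpart for minimal volume entropy
(Corollary~\ref{cor:ent}). Conversely, we prove:

\begin{thm}[non-vanishing beyond the threshold]\label{thm:positive}
Let $n\ge3$, $m\ge1$, and $r\ge2$ with $(n-1)\cdot(m+1)\ge2r$. Then there
is a smooth bundle $N\to M\to B$ of oriented closed connected manifolds
with
\[ \dim(N)=2r,\quad\dim(B)=m,\quad\amcat(N)\le n,\quad\|M\|>0. \]
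\end{thm}

Thus, for fibres of even dimension at least~$4$ and bases of positive
dimension, the condition $\amcat(N)\le n$ forces $\|M\|=0$ if and only if
\[ n\le\max\Bigl\{2,\frac{\dim(M)}{\dim(B)+1}\Bigr\}. \]
We do not determine the threshold for odd-dimensional fibres.

\subsection*{Organisation of this article}

Section~\ref{sec:cat} fixes notation and collects standard tools.
Theorems~\ref{thm:main}, \ref{thm:two}, and~\ref{thm:optimal} are proved
in Sections~\ref{sec:fib}, \ref{sec:two}, and~\ref{sec:sharp},
respectively. Section~\ref{sec:sv} deals with simplicial volume and
Section~\ref{sec:ent} with minimal volume entropy.

\section{Generalised LS-category}\label{sec:cat}

We follow the normalisation of~\cite{LM}, in which a point has
category~$1$. Fibrations are Hurewicz fibrations with non-empty fibre.

\subsection{$\sG$-Category and equivariant maps}

\begin{defi}[$\sG$-category]
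A subset~$U\subset X$ is a \emph{$\sG$-set for a map}~$f\colon X\to Y$ if
$\pi_1(f|_U)(\pi_1(U,x))\in\sG$ for all~$x\in U$. For $f=\mathrm{id}_X$,
we speak of a \emph{$\sG$-set}. We write~$\gcat(X)$ for the least size of
a cover of~$X$ by open $\sG$-sets, and $\gcat(X)=\infty$ if there is no
finite such cover.
\end{defi}

If a map~$X\to Y$ of path-connected spaces is an isomorphism on~$\pi_1$,
then pulling back covers shows that $\gcat(X)\le\gcat(Y)$. In particular,
$\gcat$ is a homotopy invariant. We will also use the following two
results.

\begin{prop}[{\cite[Lemma~7.6]{CLM}}]\label{prop:CLM}
Let $X$ be a connected CW-complex with fundamental group~$\Gamma$. Then
$\gcat(X)\le k+1$ if and only if the universal covering~$\tilde X$ admits
a $\Gamma$-map to a $\Gamma$-CW-complex of dimension at most~$k$ with
isotropy groups in~$\sG$.
\end{prop}

\begin{thm}[Gromov's vanishing theorem~\cite{Gromov}]\label{thm:gromov}
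If $s\ge\amcat(X)$, then the $\ell^1$-seminorm vanishes on~$H_s(X;\R)$.
\end{thm}

Continuous maps do not increase the $\ell^1$-seminorm. The simplicial
volume of an oriented closed connected manifold is the seminorm of its
fundamental class. It is positive for hyperbolic manifolds, which exist
in all dimensions~$\ge2$, and for their products~\cite{Gromov}.

\subsection{Multiple covers}

The next lemma is a form of the Kolmogorov--Ostrand
trick~\cite{Ostrand65}, which Dranishnikov~\cite{Dranishnikov} applied to
the LS-category of fibrations.

\begin{lemma}[multiple covers]\label{lem:ostrand}
Let $V_1,\dots,V_n$ be an open cover of a normal space~$X$ and let
$r\ge1$. Then there are closed subsets~$C_i\subset V_i$ of~$X$ and open
sets $V'_1,\dots,V'_r$ such that:
\begin{enumerate}
\item each~$V'_l$ is a disjoint union of open sets~$V'_{li}\subset C_i$,
  where $1\le i\le n$;
\item each point of~$X$ lies outside at most $n-1$ of the sets~$V'_l$.
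\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition of unity~$(\varphi_i)_i$ with supports~$C_i\subset V_i$
and put $s_i:=\varphi_1+\dots+\varphi_i$, so that $s_0=0$ and $s_n=1$.
Choose distinct numbers $a_1,\dots,a_r\in(0,1)$ and set
$V'_{li}:=\{x\mid s_{i-1}(x)<a_l<s_i(x)\}$. If $x\notin V'_l$, then $a_l$
is one of $s_1(x),\dots,s_{n-1}(x)$.
\end{proof}

\section{Generalised LS-category and trivialisations}\label{sec:fib}

We deduce Theorem~\ref{thm:main} from a statement involving two classes
of groups. In this section, $p\colon E\to B$ is as in
Theorem~\ref{thm:main}.

\begin{defi}[category of an atlas]\label{def:atlas}
An \emph{atlas}~$\cA$ of size~$|\cA|=t$ consists of an open cover
$W_1,\dots,W_t$ of~$B$ and fibre homotopy equivalences
$h_j\colon W_j\times F\to p^{-1}(W_j)$. For a class~$\sH$ of groups,
$\cat_\sH(\cA)$ is the least~$c$ for which $B$ can be covered by open
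sets $U_{ij}\subset W_j$, with $1\le i\le c$ and $1\le j\le t$, such
that:
\begin{itemize}
\item for each~$i$, the sets $U_{i1},\dots,U_{it}$ are pairwise disjoint;
\item $U_{ij}$ is an $\sH$-set for $h_j(\,\cdot\,,y)\colon W_j\to E$, for
  all~$y\in F$.
\end{itemize}
\end{defi}

\begin{thm}[$\sG$-category via atlases]\label{thm:atlas}
Let $\sG$ and~$\sH$ be classes of groups such that $H\times G\in\sG$ for
all $H\in\sH$ and $G\in\sG$. Then every atlas~$\cA$ of~$p$ satisfies
\[ \gcat(E)\le\cat_\sH(\cA)+|\cA|\cdot\bigl(\gcat(F)-1\bigr). \]
\end{thm}

\begin{proof}
We may assume that $n:=\gcat(F)$ and $c:=\cat_\sH(\cA)$ are finite. Put
$t:=|\cA|$ and $r:=c+t\cdot(n-1)$. Let $V_1,\dots,V_n$ be an open cover
of~$F$ by $\sG$-sets, let $(U_{ij})$ be as in Definition~\ref{def:atlas},
and let $(p,g_j)\colon p^{-1}(W_j)\to W_j\times F$ be a fibre homotopy
inverse of~$h_j$.

Lemma~\ref{lem:ostrand} turns~$(V_k)_k$ into open sets
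$V'_1,\dots,V'_r\subset F$. Applied to the sets $U_i:=\bigcup_jU_{ij}$,
it gives open sets $U'_1,\dots,U'_r\subset B$ and closed sets
$C_i\subset U_i$. The set
$C_i\cap U_{ij}=C_i\setminus\bigcup_{j'\ne j}U_{ij'}$ is closed in~$B$.
Hence so is $A_j:=\bigcup_i(C_i\cap U_{ij})\subset W_j$. For
$1\le l\le r$, we thus obtain an open set
\[ O_l:=p^{-1}(U'_l)\setminus
   \bigcup_{j=1}^t\bigl\{e\in p^{-1}(A_j)\bigm|g_j(e)\notin V'_l\bigr\}. \]
A point of~$E$ lies outside at most $(c-1)+t\cdot(n-1)=r-1$ of these
sets. So they cover~$E$.

Let $O$ be a path-component of~$O_l$. The path-connected set
$p(O)\subset U'_l$ lies in some $C_i\cap U_{ij}\subset A_j$. Therefore
$g_j(O)\subset V'_l$, and so $g_j(O)$ lies in some~$V_k$. The inclusion
of~$O$ into~$E$ is homotopic to the composition
\[ O\xrightarrow{\ (p,g_j)\ }U_{ij}\times V_k\xrightarrow{\ h_j\ }E. \]
At a basepoint~$(u,y)$, the $\pi_1$-image of the second map is generated
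by two commuting subgroups. One is the image of~$\pi_1(U_{ij},u)$ under
$h_j(\,\cdot\,,y)$ and lies in~$\sH$. The other is a quotient of the
image of $\pi_1(V_k,y)\to\pi_1(F,y)$ and lies in~$\sG$. The $\pi_1$-image
of~$O$ is isomorphic to a subquotient of their direct product. Hence
$O_l$ is a $\sG$-set.
\end{proof}

\begin{lemma}[estimates for atlases]\label{lem:atlas}
\hfill
\begin{enumerate}
\item If $\lscat(B)$ is finite, there is an atlas with
  $\trcat(\cA)\le|\cA|=\lscat(B)$.
\item If $B$ is a CW-complex or a manifold, then
  $\trcat(\cA)\le\dim(B)+1$ for every atlas~$\cA$.
\item We have $\amcat(\cA)\le\amcat(B)+|\cA|-1$ for every atlas~$\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad~1.} Let $F=p^{-1}(x_0)$ and let $W_j$ be contractible in~$B$.
Lift a homotopy from the constant map at~$x_0$ to the inclusion of~$W_j$,
starting with the projection $W_j\times F\to F\subset E$. The lift ends
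at a fibre homotopy equivalence~$h_j$, and each~$h_j(\,\cdot\,,y)$ is
null-homotopic in~$E$. Take $U_{jj}:=W_j$ and $U_{ij}:=\emptyset$
for~$i\ne j$.

\emph{Ad~2.} Cover~$B$ by contractible open sets, each lying in
some~$W_j$. As $B$ is paracompact, this cover has an open refinement that
is a union of $\dim(B)+1$ families of pairwise disjoint
sets~\cite{Ostrand71}. Assign to each member such an index~$j$, and let
$U_{ij}$ be the union of the members of the $i$-th family with index~$j$.

\emph{Ad~3.} Let $U\subset W_j$ be an $\Am$-set of~$B$, and let $\Lambda$
be the image of~$\pi_1(U,u)$ under~$h_j(\,\cdot\,,y)$. The kernel
of~$\pi_1(p)$ is the image of~$\pi_1(F,y)$ under~$h_j(u,\,\cdot\,)$ and
hence commutes with~$\Lambda$. So $\Lambda$ is a central extension of an
amenable group, and is amenable.

Now apply Lemma~\ref{lem:ostrand} with $r:=\amcat(B)+|\cA|-1$ to a
minimal amenable open cover and to~$(W_j)_j$. This gives sets~$V'_l$ and
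$W'_l=\bigsqcup_jW'_{lj}$. Each point lies outside at most $r-1$ of the
sets~$V'_l\cap W'_l$. Thus $U_{lj}:=V'_l\cap W'_{lj}$ is a cover as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:atlas} for $\sH=\Tr$ is~\eqref{eq:main}, and
Lemma~\ref{lem:atlas}(2) then gives~\eqref{eq:dim}. For~\eqref{eq:am},
take $\sG=\sH=\Am$ and use Lemma~\ref{lem:atlas}(3).
\end{proof}

\section{Fibres of amenable category two}\label{sec:two}

If $\amcat(F)\le2$, then $\pi_1(F)$ acts on a tree with amenable
stabilisers. The monodromy need not preserve this tree. We show that the
tree can be chosen so that finitely many of its twists by automorphisms
are always dominated by a single tree of the same kind.

\subsection{Amenable groups acting on trees}

All trees are simplicial and all actions are without inversions. A group
is \emph{elliptic} in a tree if it fixes a vertex or, equivalently, has a
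finite orbit of vertices. We use two standard facts.
\begin{itemize}
\item[(T1)] An amenable group acting on a tree is elliptic or preserves a
  set of one or two ends, because it has no free subgroup of
  rank~$2$~\cite{Tits,PV}.
\item[(T2)] A group that acts on a tree with amenable edge stabilisers
  and preserves a set of one or two ends is amenable. Indeed, a subgroup
  of index at most~$2$ fixes an end, and the kernel of its Busemann
  homomorphism to~$\Z$ is an increasing union of pointwise stabilisers of
  rays.
\end{itemize}
For a non-elliptic amenable group~$A$, let $\Theta(A)$ be the set of ends
with finite $A$-orbit. It is non-empty by~(T1). It has at most two
elements, since the centre of three such ends would have finite orbit. If
$A\le A'$ are two such groups, then $\Theta(A')\subset\Theta(A)$.

\begin{lemma}[non-elliptic edge groups]\label{lem:collapse}
Let a group~$K$ act on a tree~$S$ with amenable vertex stabilisers and
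exactly one orbit of edges, and on a tree~$T$ with amenable edge
stabilisers. If the edge stabilisers of~$S$ are not elliptic in~$T$, then
$K$ is amenable.
\end{lemma}

\begin{proof}
For a vertex or edge~$x$ of~$S$, let $\Theta(x):=\Theta(K_x)$, a set of
ends of~$T$. If $v$ is a vertex of~$e$, then
$\Theta(v)\subset\Theta(e)$. Moreover, $|\Theta(e)|$ does not depend
on~$e$. Call~$v$ \emph{special} if $|\Theta(v)|<|\Theta(e)|$. If no
vertex is special, then $\Theta$ is constant on~$S$, its value is
$K$-invariant, and (T2) applies. If exactly one vertex is special, then
$K$ fixes it and is amenable.

Suppose that there are two special vertices $v\ne w$, chosen at minimal
distance. Then all edges of~$[v,w]$ have the same
set~$\Theta=\{\xi,\eta\}$ of two ends. Fix an edge~$f$ on the line
$\ell\subset T$ from~$\xi$ to~$\eta$. Let $e$ be the edge of~$[v,w]$
at~$v$. We claim that $e$ has infinite orbit under~$K_v\cap K_f$.

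Say $\Theta(v)=\{\xi\}$. As $K_e$ preserves~$\ell$ and is not elliptic,
it contains a non-trivial translation~$c$ along~$\ell$ towards~$\eta$.
Choose $g\in K_v$ with $g\eta\ne\eta$ and put $a:=c^{-1}gcg^{-1}$. As a
commutator in the stabiliser of~$\xi$, the element~$a$ fixes pointwise a
subray of~$\ell$ ending at~$\xi$. The only ends fixed by~$gcg^{-1}$ are
$\xi$ and~$g\eta$, so $a\eta\notin\{\xi,\eta\}$. For large~$i$, the
element $a_i:=c^iac^{-i}\in K_v$ fixes~$f$. The ends $a_i\eta=c^ia\eta$
are pairwise distinct, and $\Theta(a_ie)=\{\xi,a_i\eta\}$. So the
edges~$a_ie$ are pairwise distinct, which proves the claim.

Consequently, a vertex or end of~$S$ has infinite $K_f$-orbit if its
projection to~$[v,w]$ differs from~$v$. By symmetry, the same holds if
the projection differs from~$w$. So the amenable group~$K_f$ has no
finite orbit of vertices or ends of~$S$, contradicting~(T1).
\end{proof}

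The next notion is universal ellipticity in the sense of Guirardel and
Levitt~\cite{GL}, combined with a condition on the vertices.

\begin{defi}[good trees]
Let $H$ be a group. An $H$-tree is \emph{good} if its vertex stabilisers
are amenable and its edge stabilisers are elliptic in every $H$-tree with
amenable edge stabilisers. A \emph{good family} is the family of all
subgroups of~$H$ that are elliptic in a given good tree.
\end{defi}

\begin{prop}[good families]\label{prop:good}
Let $H$ act on a tree~$T$ with amenable vertex stabilisers. Then the set
of good families of~$H$ is non-empty, invariant under automorphisms
of~$H$, and closed under pairwise intersections.
\end{prop}

\begin{proof}
Consider the invariant subforests of~$T$ that contain all vertices and
whose components have amenable stabilisers. The union of a chain of such
forests is again one, because directed unions of amenable groups are
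amenable. By Zorn's lemma, there is a maximal one. Collapsing its
components gives a tree~$T_0$ with amenable vertex stabilisers.

Suppose that the stabiliser of an edge~$e$ of~$T_0$ is not elliptic in
some tree with amenable edge stabilisers. Let $S$ be the component
of~$H\cdot e$ containing~$e$. Its stabiliser contains~$H_e$ and is
transitive on the edges of~$S$, so it is amenable by
Lemma~\ref{lem:collapse}. We could then add the orbit of~$e$ to the
forest, contradicting maximality. Hence $T_0$ is good.

Invariance under automorphisms is clear. For intersections, we use the
standard refinement construction~\cite{GL}. Let $T_1$ and~$T_2$ be good.
For each edge~$e$ of~$T_1$, choose equivariantly a vertex~$x_e$ of~$T_2$
fixed by~$H_e$. The sets $\{v\}\times T_2$, for vertices~$v$ of~$T_1$,
together with the edges $e\times\{x_e\}$, form an $H$-invariant tree
in~$T_1\times T_2$. Each of its edge stabilisers fixes an edge of~$T_1$
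or of~$T_2$. A subgroup is elliptic in it if and only if it is elliptic
in both $T_1$ and~$T_2$. So this tree is good and defines the
intersection of the two families.
\end{proof}

\subsection{The additive estimate}

We use L\"uck's blow-up construction~\cite{Lueck}, as in~\cite{CLL}, but
let the family of subgroups vary from cell to cell.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $\Gamma:=\pi_1(E)$ and $Q:=\pi_1(B)$, and let $H$ be the kernel of
the epimorphism~$\Gamma\to Q$. Then $H\cong\pi_1(F)/C$, where $C$ is the
Abelian image of~$\pi_2(B)$. We use nothing else about the fibration, and
so may replace the three spaces by CW-complexes. Assume that
$c:=\trcat(B)$ is finite.

Lift a cover of~$F$ by two open $\Am$-sets to~$\tilde F$. The
path-components of the lifted sets have a bipartite graph as their nerve.
This graph is a tree because $\tilde F$ is simply connected, and
$\pi_1(F)$ acts on it with amenable vertex stabilisers. If $C$ is
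elliptic, then $H$ acts on the fixed subtree of~$C$. Otherwise,
$\pi_1(F)$ preserves~$\Theta(C)$ and is amenable by~(T2), and we let $H$
act on a point. In both cases, Proposition~\ref{prop:good} applies
to~$H$.

Let $K$ be the $(c-1)$-skeleton of the infinite simplicial join
$Q*Q*\cdots$. Proposition~\ref{prop:CLM} and equivariant cellular
approximation give a $Q$-map $\tilde B\to K$, hence a $\Gamma$-map
$\tilde E\to K$. Each simplex of~$K$ has stabiliser~$H$ in~$\Gamma$. We
choose a good family~$\cF_\sigma$ for each simplex~$\sigma$ such that
\[ \cF_{\gamma\sigma}=\gamma\cF_\sigma\gamma^{-1}
   \quad\text{for $\gamma\in\Gamma$},\qquad
   \cF_\sigma\subset\cF_\tau\quad\text{for $\tau\subset\sigma$}. \]
To do so, choose arbitrary good families on representatives of the vertex
orbits, extend by conjugation, and let $\cF_\sigma$ be the intersection
of the families at the vertices of~$\sigma$. Let $T_\sigma$ be a good
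tree defining~$\cF_\sigma$.

For a set~$S$, let $\mathcal ES$ be the realisation of the simplicial
set~$S^{\bullet+1}$; it is contractible if $S\ne\emptyset$. Take
$S:=\bigsqcup_{A\le H}\Gamma/A$ and
$S_\sigma:=\{s\in S\mid\Gamma_s\in\cF_\sigma\}$. In both
$\mathcal ES_\sigma$ and~$T_\sigma$, the fixed set of a subgroup of~$H$
is contractible if the subgroup lies in~$\cF_\sigma$, and empty
otherwise. Both are therefore classifying spaces for this family, and
they are $H$-homotopy equivalent. Consider the $\Gamma$-CW-complex
\[ Z:=\bigcup_\sigma\sigma\times\mathcal ES_\sigma
   \subset K\times\mathcal ES. \]
Every~$S_\sigma$ contains the free orbit~$\Gamma$. So $Z$ contains
$K\times\mathcal E\Gamma$ and receives a $\Gamma$-map from~$\tilde E$.

Let $Z_i\subset Z$ be the part over the $i$-skeleton of~$K$. It arises
from~$Z_{i-1}$ by attaching
$\Gamma\times_H(\sigma\times\mathcal ES_\sigma)$ along
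$\Gamma\times_H(\partial\sigma\times\mathcal ES_\sigma)$, once for each
orbit of $i$-simplices. Replace~$\mathcal ES_\sigma$ by~$T_\sigma$ and
make the attaching maps cellular. By the gluing lemma and induction,
$Z_i$ is $\Gamma$-homotopy equivalent to a $\Gamma$-CW-complex of
dimension at most~$i+1$ with amenable isotropy. As $Z=Z_{c-1}$,
Proposition~\ref{prop:CLM} gives $\amcat(E)\le c+1$.
\end{proof}

\section{Extremal bundles over tori}\label{sec:sharp}

The lower bounds in Theorems~\ref{thm:optimal} and~\ref{thm:positive}
come from the following realisation result.

\begin{prop}[realising homology classes]\label{prop:realise}
Let $d\ge2$, $m\ge1$, and $k\le(m+1)\cdot d+m$. Let $X$ be a finite
connected aspherical simplicial complex and let $\alpha\in H_k(X;\Q)$.
Then there is a smooth bundle $V\to W\to T^m$ of oriented closed
connected manifolds, admitting a section, such that $\trcat(V)\le d+1$
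and such that $\alpha$ lies in the image of~$H_k(W;\Q)$ under a
map~$W\to X$.
\end{prop}

Let $\Gamma:=\pi_1(X)$, let $Y$ be the $d$-skeleton of~$X$, and let
$A_l:=\pi_l(\tilde Y)$. Then $\tilde Y$ is simply connected and $A_l=0$
for~$l<d$. Put
\[ Q:=\Z^m=\langle t_1,\dots,t_m\rangle,\qquad
   L:=\mathrm{GL}_m(\Z),\qquad \Pi:=\Gamma\times(Q\rtimes L). \]
We start from the product~$\tilde Y^Q$ with the shift action of~$Q$ and
pass to a ``polynomial part'' of it (Section~\ref{subsec:pol}). The
symmetry group~$L$ forces the obstructions to lifting~$\alpha$ to vanish
(Section~\ref{subsec:sym}). Finally, we make the fibre compact
(Section~\ref{subsec:finite}).

\subsection{A polynomial model}\label{subsec:pol}

Let $J\subset\Z Q$ be the augmentation ideal. We call a $Q$-module
\emph{unipotent} if each element is annihilated by some power of~$J$.
This property is preserved by submodules, quotients, extensions, direct
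limits, and tensor and torsion products over~$\Z$.

\begin{lemma}[unipotent actions]\label{lem:unip}
Let $Q$ act on a simply connected space~$U$. Then all~$\pi_l(U)$ are
unipotent if and only if all~$H_l(U;\Z)$ are unipotent.
\end{lemma}

\begin{proof}
If $A$ is unipotent, then so is~$H_*(K(A,l);\Z)$. This follows by taking
direct limits from the corresponding fact for nilpotent
actions~\cite[Section~II.2]{HMR}. By the Serre spectral sequence, the
Postnikov stage~$U[l]$ thus has unipotent homology whenever
$\pi_2(U),\dots,\pi_l(U)$ are unipotent. One implication now follows from
$H_l(U)\cong H_l(U[l])$. The other follows by induction from the exact
sequence $H_{l+2}(U[l])\to\pi_{l+1}(U)\to H_{l+1}(U)$.
\end{proof}

For an Abelian group~$A$, let $\Pol(A)$ be the largest unipotent
submodule of~$\Map(Q,A)$, where $Q$ acts by translations. By Newton's
interpolation formula, $\Pol(A)=A\otimes\Pol(\Z)$, and $\Pol(\Z)$ is free
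Abelian on the functions $\binom{x_1}{i_1}\cdots\binom{x_m}{i_m}$. In
particular, $R:=\Pol(\Q)$ is the polynomial ring~$\Q[x_1,\dots,x_m]$.

\begin{lemma}[cohomology of polynomial maps]\label{lem:pol}
We have $H^0(Q;\Pol(A))=A$ and $H^i(Q;\Pol(A))=0$ for~$i>0$. The module
$D:=\Map(Q,A)/\Pol(A)$ satisfies $\Ext^*_{\Z Q}(M,D)=0$ for all
unipotent~$M$.
\end{lemma}

\begin{proof}
In one variable, the difference operator on~$\Pol(\Z)$ is split
surjective with kernel~$\Z$. The Koszul complex computing
$H^*(Q;\Pol(A))$ is the tensor product of~$A$ with $m$ copies of this
two-term complex. This proves the first claim.

By Shapiro's lemma, the inclusion $\Pol(A)\to\Map(Q,A)$ is thus an
isomorphism on cohomology, so $\Ext^*_{\Z Q}(\Z,D)=0$. Using free
resolutions over~$\Z$, we obtain the same vanishing for all modules with
trivial action. By induction, it holds for
$M_i:=\{x\in M\mid J^ix=0\}$. The telescope sequence
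$0\to\bigoplus_iM_i\to\bigoplus_iM_i\to M\to0$ gives it for~$M$.
\end{proof}

The group~$\Pi$ acts on~$\tilde Y^Q$: the factor~$\Gamma$ acts
diagonally, and $Q\rtimes L$ permutes the coordinates by affine maps. Let
$Z$ be a CW-approximation of the Borel construction
$E\Pi\times_\Pi\tilde Y^Q$. Then $\pi_1(Z)=\Pi$, and
$\pi_l(Z)=\Map(Q,A_l)$ as $\Pi$-modules for~$l\ge2$.

\begin{lemma}[the polynomial part]\label{lem:model}
There is a connected CW-complex~$Z'$ with a map~$Z'\to Z$ that induces an
isomorphism on~$\pi_1$ and the inclusion $\Pol(A_l)\to\Map(Q,A_l)$
on~$\pi_l$ for all~$l\ge2$.
\end{lemma}

\begin{proof}
We construct compatible maps $Z'[l]\to Z[l]$ of Postnikov stages,
beginning with the identity of~$B\Pi$. Suppose that $Z'[l-1]$ has been
constructed. Let $U$ be its universal covering and let
$D:=\Map(Q,A_l)/\Pol(A_l)$. Lemmas~\ref{lem:unip} and~\ref{lem:pol} give
$\Ext^*_{\Z Q}(H_*(U),D)=0$. So $H^*(U/Q;D)=0$ by the universal
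coefficient spectral sequence. As $Q$ is normal in~$\Pi$, the
Cartan--Leray spectral sequence gives $H^*(Z'[l-1];D)=0$.

Hence the pull-back of the twisted $k$-invariant~\cite{Robinson} of
$Z[l]\to Z[l-1]$ lifts to a class in $H^{l+1}(Z'[l-1];\Pol(A_l))$. This
class defines $Z'[l]\to Z'[l-1]$ together with the required map
to~$Z[l]$. Let $Z'$ be a CW-approximation of the homotopy limit of the
tower.
\end{proof}

For $\Lambda\le\Pi$, we write~$Z'_\Lambda$ for the associated covering
of~$Z'$. Evaluation at~$0\in Q$ is a $\Gamma$-map
$\tilde Y^Q\to\tilde Y$, so it induces a map
\begin{equation}\label{eq:eval}
  Z'_\Gamma\to Y
\end{equation}
that is an isomorphism on~$\pi_1$.

\subsection{Lifting homology classes}\label{subsec:sym}

Let $\mathcal S$ be the class of $\Q L$-modules that do not have the
trivial module~$\Q$ as a subquotient. It is closed under subquotients,
extensions, and direct sums.

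\begin{lemma}[absence of invariants]\label{lem:inv}
The module $H_i(Q;R^{\otimes j})$ lies in~$\mathcal S$, except possibly
when $i=j=0$ or when $i=m$ and $j\ge m+1$.
\end{lemma}

\begin{proof}
For $j=0$ and~$i>0$, the module is~$\bigwedge^i\Q^m$. The finite group of
diagonal matrices in~$L$ has no non-zero invariants in it, and hence none
in any subquotient.

For $j\ge1$, view~$R^{\otimes j}$ as the polynomial functions of points
$q_1,\dots,q_j\in\Q^m$. Then $R^{\otimes j}\cong R\otimes C_j$, where
$C_j$ consists of the polynomials in $q_2-q_1,\dots,q_j-q_1$ and has
trivial $Q$-action. By Lemma~\ref{lem:pol} and Poincar\'e duality
for~$Q$, the homology vanishes for~$i\ne m$ and is $\det\otimes\,C_j$
for~$i=m$.

This $L$-module is semisimple. Indeed, it is a sum of quotients of
modules $\det\otimes((\Q^m)^*)^{\otimes s}$. In these, orthogonal
complements of submodules are submodules, because $L$ is closed under
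transposition. It remains to exclude invariants for~$j\le m$. An
invariant is a polynomial~$f$ in $j-1$ vectors with $f(gv)=\det(g)f(v)$
for all~$g\in L$. Any $j-1$ integral vectors lie in a direct summand
of~$\Z^m$ of rank~$m-1$, so they are fixed by some~$g\in L$ of
determinant~$-1$. Hence $f$ vanishes at all integral points, and $f=0$.
\end{proof}

\begin{lemma}[surjectivity on homology]\label{lem:onto}
For $k\le(m+1)\cdot d+m$, the canonical map
$H_k(Z'_{\Gamma\times Q};\Q)\to H_k(\Gamma;\Q)$ is surjective.
\end{lemma}

\begin{proof}
The group $\Gamma\times L$ acts on~$Z'_Q$ by deck transformations. The
rational homology of $K(\Pol(A_l),l)$ is $S^j(A_l\otimes R)$ in
degree~$jl$ and zero in other degrees. Here $S^j$ is the symmetric power
for even~$l$ and the exterior power for odd~$l$. Apply the Serre spectral
sequence with local coefficients to each stage of the Postnikov tower
of~$Z'_Q$. These spectral sequences are $L$-equivariant, because the
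tower is pulled back from that of~$Z'$. So $H_s(Z'_Q;\Q)$ has a finite
filtration whose quotients are subquotients of the $L$-modules
\[ H_i\Bigl(Q;\bigotimes_{l\ge d}S^{j_l}(A_l\otimes R)\Bigr),
   \qquad i+\sum_l l\cdot j_l=s. \]
The group $Q\rtimes L$ acts trivially on each~$A_l$. The coefficient
module is therefore a direct summand of a direct sum of copies
of~$R^{\otimes j}$, where $j=\sum_lj_l$. As $s\ge i+jd$,
Lemma~\ref{lem:inv} shows that
\[ H_s(Z'_Q;\Q)\in\mathcal S\qquad\text{for $0<s<(m+1)\cdot d+m$.} \]
Now consider the $L$-equivariant Cartan--Leray spectral sequence
\[ E^2_{i,s}=H_i\bigl(\Gamma;H_s(Z'_Q;\Q)\bigr)
   \Longrightarrow H_{i+s}(Z'_{\Gamma\times Q};\Q). \]
Since $L$ commutes with~$\Gamma$, the module~$E^2_{i,s}$ is a subquotient
of a direct sum of copies of~$H_s(Z'_Q;\Q)$. It thus lies in~$\mathcal S$
for~$0<s<k$. On the other hand, $L$ acts trivially on
$E^2_{k,0}=H_k(\Gamma;\Q)$. Hence all differentials leaving this position
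vanish, and the edge map is surjective.
\end{proof}

\subsection{Compact fibres}\label{subsec:finite}

We now apply a version of Quillen's small object argument to the free
$Q$-space $F':=Z'_\Gamma$, whose quotient is~$Z'_{\Gamma\times Q}$.

The obstructions to realising the identity of~$\Gamma\times Q$ by a map
$T^m\times Y\to F'/Q$ lie in the groups
\[ H^{l+1}\bigl(T^m\times Y;\Pol(A_l)\bigr)\cong H^{l+1}(Y;A_l)=0. \]
The isomorphism comes from Lemma~\ref{lem:pol}; the groups vanish because
$A_l=0$ for~$l<d$ and $\dim Y\le d$. So there is a $Q$-map
$F_0:=\R^m\times Y\to F'$ that is an isomorphism on~$\pi_1$.

Fix~$y_0\in Y$ and define $s\colon\R^m\to F_0$ by $s(x):=(x,y_0)$. To
\emph{attach a block} to a $Q$-space containing~$F_0$ means to attach
$\R^m\times D^l$, for some~$l\ge2$, along a $Q$-map on
$\R^m\times S^{l-1}$ that agrees with~$s$ on~$\R^m\times\{*\}$.

\begin{lemma}[finite approximation]\label{lem:finite}
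For each $z\in H_k(F'/Q;\Q)$, there are a $Q$-space~$F$, obtained
from~$F_0$ by successively attaching finitely many blocks, and a $Q$-map
$F\to F'$ extending the given one, such that $z$ comes
from~$H_k(F/Q;\Q)$. The map $F\to F'$ is an isomorphism on~$\pi_1$.
\end{lemma}

\begin{proof}
Given $F_j\to F'$, form $F_{j+1}\to F'$ by attaching one block for every
attaching map into~$F_j$ and every equivariant extension
$\R^m\times D^l\to F'$ of its composition with~$F_j\to F'$. Let
$F_\infty$ be the union. Whenever blocks are attached to~$F_0$ over~$F'$,
the group~$\pi_1(F_0)$ surjects onto the new fundamental group and maps
isomorphically to~$\pi_1(F')$. So the fundamental group does not change.
Every compact subset of~$F_\infty/Q$ is contained in a subspace built
from finitely many blocks. It therefore suffices to prove that
$F_\infty\to F'$ is a weak equivalence.

Because of the condition on~$\R^m\times\{*\}$, each lifted block in the
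universal covering~$\tilde F_\infty$ is invariant under
$Q\le\Gamma\times Q$. So $Q$ acts trivially on~$H_*(\tilde F_0)$ and on
all~$H_*(\tilde F_{j+1},\tilde F_j)$. By Lemma~\ref{lem:unip}, the
modules~$\pi_l(F_\infty)$ with~$l\ge2$ are unipotent, as are
the~$\pi_l(F')$.

For $0\le i\le m$, put $Q_i:=\langle t_1,\dots,t_i\rangle$. Let $\Phi_i$
be the homotopy fibre, based at~$s$, of the map
\[ \Map_{Q_i}(\R^m,F_\infty)\to\Map_{Q_i}(\R^m,F') \]
of equivariant mapping spaces. Conjugation makes~$\Phi_i$ a pointed
$Q$-space. As $\R^m$ is a model for each~$EQ_i$, the space~$\Phi_{i+1}$
is equivalent to the homotopy fixed point space of~$t_{i+1}$ on~$\Phi_i$.
This gives $Q$-equivariant exact sequences
\begin{equation}\label{eq:wang}
  \pi_{l+1}(\Phi_i)\to\pi_l(\Phi_{i+1})\to\pi_l(\Phi_i)^{t_{i+1}}\to1
  \qquad(l\ge1).
\end{equation}
Call a possibly non-Abelian $Q$-group unipotent if it has a finite
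invariant subnormal series whose quotients are unipotent modules. A
non-trivial such group has a non-trivial $Q$-fixed element. The
groups~$\pi_l(\Phi_0)$ are unipotent for~$l\ge1$, by the long exact
sequence of~$F_\infty\to F'$. By~\eqref{eq:wang} and induction, so are
all~$\pi_l(\Phi_i)$.

An element of~$\pi_l(\Phi_m)$ is represented by an attaching map
$\R^m\times S^l\to F_\infty$ with an extension
$\R^m\times D^{l+1}\to F'$. By cocompactness, the attaching map lands in
some~$F_j$, so the corresponding block has been attached. Hence
$\pi_l(\Phi_m)=1$ for~$l\ge1$. If $\pi_l(\Phi_{i+1})=1$, then
$\pi_l(\Phi_i)$ has no non-trivial fixed element by~\eqref{eq:wang}, and
so is trivial. By descending induction, $\pi_l(\Phi_0)=1$ for
all~$l\ge1$. Together with the isomorphism on~$\pi_1$, this shows that
$F_\infty\to F'$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realise}]
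Lift~$\alpha$ to a class~$z$ by Lemma~\ref{lem:onto}, and let $F$ be as
in Lemma~\ref{lem:finite}. Let $l_0$ bound both~$d$ and the
dimensions~$l$ of the discs in the blocks. Choose~$a$ much larger than
$m+k+l_0$.

We construct a smooth bundle $W'\to T^m$ with $W'\simeq F/Q$, compatibly
with the homomorphisms of the fundamental groups to~$Q$. Its fibre~$V'$
will be a compact $a$-dimensional handlebody with handles of index at
most~$l_0$, and its vertical tangent bundle will be stably trivial. We
begin with the product of~$T^m$ and a regular neighbourhood of~$Y$
in~$\R^a$, and add one block at a time.

Consider the next attaching map $T^m\times S^{l-1}\to W'$. Its
composition with~$W'\to T^m$ is homotopic to the projection, and the
pair~$(W',\partial W')$ is $(a-l_0-1)$-connected. By homotopy lifting and
general position, the map is thus homotopic to a fibre-preserving smooth
embedding into~$\partial W'$. The vertical normal bundle of this
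embedding is stably trivial and has large rank~$a-l$, so it is trivial.
Every homotopy class of maps from~$T^m\times S^{l-1}$ to the stable
orthogonal group comes from~$\mathrm O(a-l)$. We can therefore choose the
trivialisation so that the stable vertical framing extends over the
family of handles $T^m\times D^l\times D^{a-l}$. Attaching this family
and smoothing corners completes the step.

Finally, put $W:=\partial W'$ and $V:=\partial V'$. These manifolds are
closed, connected, and orientable. The inclusion~$W\to W'$ is so highly
connected that the homology class comes from~$W$, and that the section
$T^m\times\{y_0\}$ deforms to a section of~$W$. Moreover, $V'\simeq F$.
By~\eqref{eq:eval}, we obtain a map $V\to V'\simeq F\to F'\to Y$ that is
an isomorphism on~$\pi_1$. Hence $\trcat(V)\le\trcat(Y)\le d+1$.
\end{proof}

\subsection{The optimal estimate}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
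The upper bounds are~\eqref{eq:LM} and Theorem~\ref{thm:two}. The space
$P_j:=(S^1\vee S^1)^j$ has $\amcat(P_j)=j+1$, by Li's computation for
right-angled Artin groups~\cite{Li}. As it is $j$-dimensional, also
$\lscat(P_j)=j+1$. So the product bundle
$P_{n-1}\times P_{b-1}\to P_{b-1}$ attains the bound if $n\le2$ or~$b=1$.

Let $n\ge3$ and $b\ge2$. Apply Proposition~\ref{prop:realise}, with
$d=n-1$ and $m=b-1$, to the fundamental class of an oriented closed
connected hyperbolic manifold~$X$ of dimension $(m+1)\cdot d+m=nb-1$.
Then $H_{nb-1}(W;\R)$ contains a class of positive seminorm.
Theorem~\ref{thm:gromov} and~\eqref{eq:LM} give
\[ n\cdot b\le\amcat(W)\le\gcat(W)\le\gcat(V)\cdot b\le n\cdot b \]
for every class~$\sG\subset\Am$. Thus $\gcat(V)=n$ and
$\gcat(W)=n\cdot b$ for all these classes.
\end{proof}

\begin{example}[equality in Theorem~\ref{thm:main}]\label{ex:equality}
Let $W\to T^{b-1}$ be the bundle just constructed, and let $X'$ be an
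oriented closed connected hyperbolic manifold of dimension~$s\ge2$.
Consider
\[ p\colon E:=W\times X'\to T^{b-1}\times X'=:B. \]
Then $\triv(p)\le b$ and $\amcat(B)\le s+1$. So the right-hand sides
of~\eqref{eq:dim}, for $\sG=\Am$, and of~\eqref{eq:am} are at
most~$nb+s$. The fundamental class of~$X\times X'$ lifts to~$E$, whence
$\amcat(E)\ge nb+s$. Both estimates are therefore equalities. In
contrast, \eqref{eq:LM} gives~$nb+ns$, because the closed aspherical
manifold~$B$ has $\lscat(B)=b+s$.
\end{example}

\section{Applications to simplicial volume}\label{sec:sv}

We first derive the vanishing criteria. We then convert the bundles of
Section~\ref{sec:sharp} into bundles with positive simplicial volume.

\subsection{Vanishing results for fibrations}

\begin{proof}[Proof of Corollary~\ref{cor:sv}]
\emph{Ad~1.} By~\eqref{eq:dim}, we have
\[ \amcat(M)\le\dim(B)+1+\dim(N)-1=\dim(M). \]
\emph{Ad~2.} Theorem~\ref{thm:two} gives
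$\amcat(M)\le\dim(B)+2\le\dim(M)$.

In both cases, Theorem~\ref{thm:gromov} shows that~$\|M\|=0$.
\end{proof}

\begin{example}
Suppose that $\dim(N)\ge2$ and that $\pi_1(N)$ is the fundamental group
of a graph of amenable groups. For instance, $N$ could be a connected sum
of manifolds of dimension at least~$3$ with amenable fundamental groups.
Proposition~\ref{prop:CLM}, applied to the Bass--Serre tree, gives
$\amcat(N)\le2$. Hence $\|M\|=0$ for every base~$B$. If $\pi_1(N)$ is not
amenable, the criterion of~\cite{LM} requires $\dim(B)\le\dim(N)-2$.

If a bundle is pulled back from a graph or from a sphere, then
$\triv(p)\le2$. For such bundles, the condition
$2\cdot\amcat(N)\le\dim(N)+1$, known from mapping tori~\cite{LM}, implies
$\|M\|=0$ over bases of every dimension.
\end{example}

\subsection{Non-vanishing results for fibrations}

To control the dimension of the fibre, we use the work of Galatius and
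Randal-Williams on moduli spaces of manifolds. The realisation of group
homology classes by mapping tori, due to Kastenholz and
Reinhold~\cite{KR}, is a precursor of this argument.

Let $(V,v_0)$ be a pointed closed connected smooth manifold and
let~$r\ge2$. Stably framed surgery below the middle dimension turns the
constant map on~$D^{2r}$ into an $r$-connected map~$S\to V$ that sends
$\partial S=S^{2r-1}$ to~$v_0$. As $S$ is connected with non-empty
boundary, it admits a framing; we fix one.

Let $\cN_0(V)$ be the moduli space of compact framed $2r$-manifolds with
an $r$-connected map to~$V$ and with the same boundary data as~$S$. It is
non-empty. Gluing on copies of $([0,1]\times S^{2r-1})\#(S^r\times S^r)$,
mapped to~$v_0$ and framed admissibly in the sense of~\cite{GRW}, gives a
sequence $\cN_0(V)\to\cN_1(V)\to\cdots$ of such moduli spaces. Let
$\cN(V)$ be its homotopy colimit. The following is the case of a constant
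tangential structure~$V\to B\mathrm O(2r)$ of their theorem.

\begin{thm}[stable moduli spaces; {\cite[Theorem~1.5]{GRW}}]\label{thm:GRW}
The parametrised Pontryagin--Thom map
\[ \cN(V)\to\cZ(V):=\Omega^\infty\bigl(\Sigma^{-2r}\Sigma^\infty V_+\bigr) \]
is acyclic; in particular, it is an isomorphism on homology.
\end{thm}

All auxiliary choices in this map concern the boundary and the
stabilisation, so they can be made over~$v_0$. The construction is then
natural for the action of the group of diffeomorphisms of~$(V,v_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Put $d:=n-1$ and $k:=2r+m$, so that $k\le(m+1)\cdot d+m$. Let $X$ be an
oriented closed connected hyperbolic $k$-manifold. Take $V\to W\to T^m$
and $W\to X$ from Proposition~\ref{prop:realise} for~$\alpha=[X]$. The
cohomological fundamental class of~$X$ pulls back to a non-zero class
$\omega\in H^k(W;\Q)$.

Using the section as basepoint, we apply Theorem~\ref{thm:GRW} in each
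fibre. This gives a map $\cN\to\cZ$ of fibrations over~$T^m$, which is a
homology isomorphism by the Serre spectral sequence. Fibrewise evaluation
defines a stable map $\Sigma^{2r}\Sigma^\infty\cZ_+\to\Sigma^\infty W_+$.
Pulling back~$\omega$ along it, we obtain a class $\kappa\in H^m(\cZ;\Q)$.

We claim that $\kappa\ne0$. Rational framed bordism is rational homology,
so there is a stably framed closed $k$-manifold~$M_0\to W$ on which
$\omega$ is non-zero. For large~$a$, lift $M_0\to T^m$ to an embedding
into $T^m\times\R^{2r+a}$. It has a tubular neighbourhood
$M_0\times\R^a$, and by homotopy lifting the map~$M_0\to W$ extends to
this neighbourhood as a map over~$T^m$. Collapsing the complement gives
maps $S^{2r+a}\to S^a\wedge(W_x)_+$ for~$x\in T^m$, that is, a section
of~$\cZ$. By the Thom isomorphism, $\kappa$ evaluates on this section to
$\pm\langle\omega,[M_0]\rangle\ne0$.

Hence $\kappa$ is also non-zero on~$\cN$. By Thom's realisation theorem,
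there is a map~$B\to\cN$ from an oriented closed connected smooth
$m$-manifold with $\langle\kappa,[B]\rangle\ne0$. Up to homotopy, it
factors through a finite stage of the homotopy colimit. It therefore
classifies a smooth bundle~$M^\circ\to B$ of framed $2r$-manifolds with
boundary~$B\times S^{2r-1}$, together with a map~$M^\circ\to W$ covering
$B\to T^m$. This map is $r$-connected on each fibre and sends the
boundary to the section. Gluing in $B\times D^{2r}$, also mapped to the
section, we obtain a bundle $N\to M\to B$ of oriented closed connected
manifolds and a map~$M\to W$.

As $r\ge2$, the map $N\to V$ is an isomorphism on~$\pi_1$, so
$\amcat(N)\le\trcat(V)\le n$. The Pontryagin--Thom map pulls~$\kappa$
back to the fibre integral of~$\omega$. The parts mapped to the section
do not contribute, since the section has dimension~$m<k$. Thus
\[ \langle\omega,[M]\rangle=\pm\langle\kappa,[B]\rangle\ne0. \]
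So $M\to W\to X$ has non-zero degree, and $\|M\|\ge\|X\|>0$.
\end{proof}

\section{Applications to minimal volume entropy}\label{sec:ent}

The minimal volume entropy~$\minent(M)$ of a closed connected smooth
manifold is the infimum, over Riemannian metrics of volume one, of the
exponential volume growth rate of the universal covering. Let
$\Subexp_{<\delta}$ be the class of groups whose finitely generated
subgroups have subexponential growth of rate less
than~$\delta$~\cite[Section~5.1]{LM}. The collapsing theorem of Babenko
and Sabourau~\cite{BS}, in the form of~\cite[Corollary~6.6 and
Remark~6.3]{LM}, says that $\minent(M)=0$ whenever
$\cat_{\Subexp_{<1/\dim(M)}}(M)\le\dim(M)$. We can thus
strengthen~\cite[Corollary~1.3]{LM} by replacing $\dim(B)+1$
with~$\triv(p)$.

\begin{cor}[minimal volume entropy and fibre bundles]\label{cor:ent}
Let $p\colon M\to B$ be a bundle of closed connected smooth manifolds
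with fibre~$N$. If
\[ \bigl(\cat_{\Subexp_{<1/\dim(M)}}(N)-1\bigr)\cdot\triv(p)<\dim(N), \]
then $\minent(M)=0$.
\end{cor}

\begin{proof}
For $\sG=\Subexp_{<1/\dim(M)}$, estimate~\eqref{eq:dim} gives
$\gcat(M)\le\dim(M)$.
\end{proof}

\end{document}
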